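\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Vol{\mathrm{Vol}}
\def\cR{\mathcal{R}}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\p{\partial}
\def\e{\varepsilon}

\begin{document}

\title[Smoothing by Yamabe flow]{Smoothing locally conformally flat manifolds by Yamabe flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E99, 53C18, 53C21}
\keywords{locally conformally flat, Yamabe flow, pseudolocality}

\begin{abstract}
We prove a local smoothing theorem for the Yamabe flow on locally conformally flat manifolds of every dimension $n\geq3$. If the initial Ricci curvature is bounded below and the universal cover is non-collapsed, then the curvature is at most $C/t$, the Ricci curvature stays bounded below, and distances shrink by at most $C\sqrt t$. We also show that every complete non-compact locally conformally flat manifold with non-negative Ricci curvature admits a unique complete Yamabe flow with instantaneously bounded curvature, and we determine its lifespan.
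\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g_0)$ be a connected Riemannian manifold with $n\geq 3$. It is \textit{locally conformally flat} (LCF) if it is covered by charts in which $g_0$ is a positive function times the Euclidean metric $\delta$. Hamilton's Yamabe flow
\[
\p_tg(t)=-\cR_{g(t)}\,g(t),\qquad g(0)=g_0,
\]
where $\cR$ is the scalar curvature, deforms such a metric within its class. On closed LCF manifolds, Chow \cite{Chow} showed that it preserves $\Ric\geq0$ and satisfies a Harnack inequality.

The non-compact theory grew out of the gap phenomenon. By Carron-Herzlich \cite{CH}, a complete non-compact LCF manifold with $\Ric\geq0$ is flat, locally a round cylinder, or conformal to $\R^n$. Chen-Zhu \cite{CZ} and L.~Ma \cite{LMa} used the flow to show that it is flat when its curvature is bounded and decays fast. Hsiao-Lee \cite{HL} dispensed with bounded curvature when $n\geq5$ and a scale invariant integral of $\cR$ is small. The optimal gap theorem in this class has since been obtained by S.~Ma \cite{SMa} using potential theory, and we claim no new gap theorem here.

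We address the analytic problem underlying these works: does a lower Ricci bound alone allow the flow to regularize the metric? For the Ricci flow, such a theory exists for non-collapsed three-manifolds, by Simon \cite{Simon}, Hochard \cite{Hochard} and Simon-Topping \cite{ST}, and under stronger curvature conditions in higher dimensions, see \cite{BCW}. For the Yamabe flow, the closest results are those of Cheng \cite{Cheng}, who assumes Ricci pinching, and of Hsiao-Lee, whose local estimates assume $n\geq 5$, a bound $|\Rm|\leq C/t$, and uniform equivalence of $g(t)$ with $g_0$; see also \cite{Schulz}. Both \cite{Cheng} and \cite{HL} single out the lack of a distance distortion estimate as an obstacle.

Our main result gives the full set of estimates in all dimensions. Flows are smooth up to $t=0$, and $d_t$ denotes the distance of $g(t)$.

\begin{thm}\label{thm:local}
For all $n\geq3$ and $v>0$ there are $T,C,C_k>0$ with the following property. Suppose $(M^n,g_0)$ is LCF, $p\in M$, and
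\begin{enumerate}
\item[(i)] $B_{g_0}(p,1)\Subset M$, and $\Ric(g_0)\geq-(n-1)$ on this ball;
\item[(ii)] the unit ball about a lift of $p$ in the universal cover $\tilde M$ has volume at least $v$.
\end{enumerate}
Then every Yamabe flow starting from $g_0$ satisfies, at all times $t\in(0,T]$ at which it exists,
\begin{enumerate}
\item[(a)] $|\nabla^k\Rm|\leq C_kt^{-1-k/2}$ on $B_{g_0}(p,3/4)$, for all $k\geq0$;
\item[(b)] $\Ric\geq -C$ on $B_{g_0}(p,3/4)$;
\item[(c)] $d_0-C\sqrt t\leq d_t\leq e^{Ct}d_0$ on $B_{g_0}(p,1/10)$.
\end{enumerate}
\end{thm}

The flow is not assumed to be complete or to have bounded curvature, and $M$ itself may be collapsed. Globally we obtain existence and uniqueness.

\begin{thm}\label{thm:global}
Suppose $(M^n,g_0)$ is complete and LCF, $\Ric(g_0)\geq-(n-1)$, and all unit balls in $\tilde M$ have volume at least $v>0$. Then there is a complete Yamabe flow on $M\times[0,T]$ starting from $g_0$, which satisfies {\rm(a)} and {\rm(b)} on $M$ and
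\begin{equation}\label{eqn:dist}
e^{-Ct}d_0-C\sqrt t\leq d_t\leq e^{Ct}d_0 .
\end{equation}
Here $T$ and $C$ depend only on $n,v$. Every Yamabe flow starting from $g_0$ agrees with this one wherever both are defined.
\end{thm}

The volume hypothesis serves only to exclude thin necks. By Proposition~\ref{prop:neck}, it holds for some $v$ unless $\tilde M$ contains arbitrarily small round spheres, each separating two points at a definite distance from it. Thin round cylinders show that $T$ must depend on $v$. When $\Ric\geq0$, no hypothesis on volume is needed.

\begin{thm}\label{thm:nonneg}
Suppose $(M^n,g_0)$ is complete, non-compact and LCF with $\Ric(g_0)\geq0$. Then there is a complete Yamabe flow $g(t)$, $t\in[0,T_{\max})$, starting from $g_0$, with $\Ric\geq0$ and with bounded curvature on compact subintervals of $(0,T_{\max})$. It is unique in the sense of Theorem~\ref{thm:global}. Moreover:
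\begin{enumerate}
\item If $g_0=e^{2w}\delta$ on $\R^n$, then
\[
T_{\max}=\frac{a^2}{(n-1)(n-2)},\qquad a:=\lim_{\rho\to\infty}\rho\min_{|z|=\rho}e^{w}\in(0,\infty].
\]
If $a<\infty$, no complete flow from $g_0$ exists on $[0,T_{\max}]$.
\item If $\Vol B_{g_0}(x,r)\geq vr^n$ for all $x,r$, then $T_{\max}=\infty$, $|\Rm|\leq Ct^{-1}$ and $0\leq d_0-d_t\leq C\sqrt t$, with $C=C(n,v)$.
\end{enumerate}
\end{thm}

For finite time singularities of flows with cylindrical ends, see \cite{DKS}. As in \cite{ST}, the estimates also regularize limit spaces.

\begin{cor}\label{cor:limit}
Let $(X,d)$ be a pointed Gromov-Hausdorff limit of complete LCF $n$-manifolds with $\Ric\geq-(n-1)$, all of whose unit balls have volume at least $v>0$. Then $X$ is a smooth manifold carrying a complete LCF Yamabe flow $g(t)$, $t\in(0,T]$, with $d_t\to d$ locally uniformly as $t\to0$. For some $\alpha(n,v)>0$ we have $C^{-1}d_T\leq d\leq Cd_T^{\alpha}$ whenever $d_T\leq1$.
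\end{cor}

Our strategy has three parts. First, we construct conformal charts of definite size in which the volume density is an $A_1$ weight. The construction adapts the cap argument of Zorich \cite{Zorich} and Martio-Rickman-V\"ais\"al\"a \cite{MRV}, and uses ideas of Heinonen-Koskela \cite{HK}; for such weights under integral curvature bounds, see \cite{ACT}. In these charts the flow is a fast diffusion equation, and (a) follows from local theory. Second, for (b) we use the barrier $e^{2t\cR}$, in the spirit of \cite{Simon}. Its gradient error has the wrong sign, but the Codazzi equation absorbs it. This is what removes the restriction $n\geq5$. Third, for (c) we show that the square root of the conformal factor is almost convex along minimizing geodesics. This bounds $\int_\gamma\cR$ in the way the second variation formula bounds $\int_\gamma\Ric(\gamma',\gamma')$.

Section 2 contains the pointwise computation behind (b), and Section 3 constructs the charts. In Section 4 we prove Theorem~\ref{thm:local}. The global results are proved in Section 5.

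\section{Evolution equations along Yamabe flows}

Write $\Box=\p_t-(n-1)\Delta_{g(t)}$. We recall \cite[Lemmas 2.2 and 2.4]{Chow}.

\begin{lma}\label{lma:chow}
Along an LCF Yamabe flow, $\Box\cR=\cR^2$ and
\[
(n-2)\Box R_{ij}=(n-1)|\Ric|^2g_{ij}+n\cR R_{ij}-n(n-1)R_{ik}R^k_j-\cR^2g_{ij}.
\]
\end{lma}

If $e$ is a unit eigenvector of $\Ric$ with eigenvalue $\lambda$, then $(n-1)|\Ric|^2\geq(n-1)\lambda^2+(\cR-\lambda)^2$. Hence
\begin{equation}\label{eqn:eigen}
(\Box\Ric)(e,e)\geq\cR\lambda-n\lambda^2.
\end{equation}

\begin{lma}\label{lma:touch}
Let $g(t)$ be an LCF Yamabe flow, and let $\varphi=e^f$ be smooth near $(x_1,t_1)$, where $t_1>0$. Suppose that
\[
S=\Ric+\varphi e^{2t\cR}g
\]
is non-negative near $(x_1,t_1)$ for $t\leq t_1$, and has a null vector at $(x_1,t_1)$. If $|\Rm|\leq At^{-1}$ and $|\nabla\cR|\leq At^{-3/2}$ at this point, then at this point
\[
t\varphi\leq C,\qquad \p_tf\leq C\left(\varphi+|\Delta f|+|\nabla f|^2\right),\qquad C=C(n,A).
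\]
\end{lma}

\begin{proof}
Put $h=\varphi e^{2t\cR}$, which is comparable to $\varphi$. At the point, $-h$ is an eigenvalue of $\Ric$. So $th\leq C$, and $S\leq\Theta g$ with $\Theta=C/t$. Let $e_1,\dots,e_n$ be orthonormal with $e_1$ null, and set $P_{kj}=(\nabla_kS)(e_1,e_j)$.

Extend $e_1$ to a time-independent vector field $V$ with $\nabla_kV=-\Theta^{-1}\sum_jP_{kj}e_j$ at the point. Then
\[
0\leq\Delta\big(S(V,V)\big)\leq(\Delta S)(e_1,e_1)-2\Theta^{-1}|P|^2,
\]
while $(\p_tS)(e_1,e_1)\leq0$. By \eqref{eqn:eigen} and $\p_tg=-\cR g$, it follows that
\[
\Box h+ct|P|^2\leq2\cR h+nh^2.
\]
On the other hand,
\[
h^{-1}\Box h=\Box f+2\cR+2t\cR^2-(n-1)|\nabla f+2t\nabla\cR|^2 .
\]
The terms $2\cR$ cancel, and we obtain
\begin{equation}\label{eqn:touch}
\p_tf+cth^{-1}|P|^2\leq C\left(h+|\Delta f|+|\nabla f|^2+t^2|\nabla\cR|^2\right).
\end{equation}

It remains to treat the last term. Since $g$ is LCF, $\Ric-\frac{\cR}{2(n-1)}g$ is a Codazzi tensor. This and the contracted Bianchi identity give
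\[
\nabla_j\Big(h+\frac{\cR}{2(n-1)}\Big)=P_{j1}-P_{1j}\quad(j\neq1),\qquad
\nabla_1\Big(h+\frac\cR2\Big)=\sum_jP_{jj}.
\]
Therefore $|\nabla\cR|\leq C(|P|+h|\nabla f|+th|\nabla\cR|)$. If $th\leq c_0$ with $c_0(n,A)$ small, then
\[
t^2|\nabla\cR|^2\leq Ct^2|P|^2+C|\nabla f|^2,
\]
and the first term is absorbed by the left side of \eqref{eqn:touch}. If $th>c_0$, then $t^2|\nabla\cR|^2\leq A^2/t\leq Ch$. In both cases the lemma follows.
\end{proof}

\section{Conformal charts}

We write $\B_\rho(z)$ for Euclidean balls, $\B_\rho=\B_\rho(0)$, and $\lambda B$ for the concentric dilate of a ball $B$.

A \textit{$\Lambda$-chart} of $(M,g)$ centered at $x$ is a conformal immersion $\phi:\bar\B_1\to M$ with $\phi(0)=x$ and $\phi^*g=e^{2w}\delta$, such that every ball $B\subset\B_1$ satisfies
\begin{equation}\label{eqn:A1}
\int_Be^{nw}dz\leq\Lambda\,\omega(B)^n,\qquad\omega(B):=\mathrm{rad}(B)\inf_Be^w.
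\end{equation}
Its \textit{size} is $\omega(\B_1)$. The restriction of $\phi$ to a ball $B$, rescaled to the unit ball, is a $\Lambda$-chart of size $\omega(B)$. Since $\omega(\B_\rho)$ is continuous and tends to $0$ with $\rho$, a chart can be \textit{shrunk} to any smaller size.

\begin{lma}\label{lma:gehring}
There are $q>n$ and $C$, depending only on $n,\Lambda$, such that $\|e^w\|_{L^q(\B_{1/2})}\leq Cr$ in any $\Lambda$-chart of size $r$. With $\alpha=1-n/q$, any $z,z'\in\B_{1/2}$ are joined in $\B_{1/2}$ by a curve of $g$-length at most $Cr|z-z'|^\alpha$.
\end{lma}

\begin{proof}
By \eqref{eqn:A1}, $\fint_Be^{nw}\leq C(\fint_Be^w)^n$ for all $B\subset \B_1$. Gehring's lemma \cite{Gehring} gives the first claim. For the second, apply Morrey's inequality to the intrinsic distance from $z$ in $(\B_{1/2},e^{2w}\delta)$, whose gradient is at most $e^w$.
\end{proof}

\subsection{Round spheres}
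Let $N$ be a simply connected LCF manifold. It has a developing map $D:N\to\mathbb S^n=\R^n\cup\{\infty\}$, a conformal local diffeomorphism which is unique up to M\"obius transformations. A sphere or closed ball in $N$ is \textit{round} if $D$ maps it diffeomorphically onto a round hypersphere or ball.

\begin{lma}\label{lma:sphere}
There is $\e_n>0$ with the following property. Suppose $\bar B(x,R)$ is compact and is not all of $N$. Then there are $x_\infty$ with $d(x,x_\infty)=R$ and a normalization $D(x)=0$, $D(x_\infty)=\infty$, such that the following holds.

Let $\psi:N\to[0,1]$ be Lipschitz, with $\psi(x)=0$, $\psi=1$ outside $B(x,R)$, and $E:=\int|\nabla\psi|^n\leq\e_n$. Then there is a round sphere $\Sigma\subset\{\frac16\leq\psi\leq\frac56\}$ separating $x$ from $x_\infty$, with $D(\Sigma)$ centered at $0$. If $|\nabla\psi|=1$ a.e.\ on $\{0<\psi<1\}$, then also $\mathrm{diam}\,\Sigma\leq C_nE^{1/n}$.
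\end{lma}

\begin{proof}
By compactness, the branches of $D^{-1}$ through points of $\bar B(x,R)$ are defined on spherical balls of a fixed radius. So a branch with values in $\bar B(x,R)$, defined on an open cap in a round sphere of dimension at least two, extends to the closure of the cap. This includes the case where the cap is a punctured sphere.

Normalize $D(x)=0$, and continue the branch through $x$ over concentric balls as long as its image lies in $B(x,R)$. This cannot go on for all radii. Otherwise we would get a branch on $\mathbb S^n$, whose image is open and closed, and $N=\bar B(x,R)$. Hence some closed round ball containing $x$ in its interior has a boundary point $x_\infty$ with $d(x,x_\infty)=R$. After a M\"obius transformation we have a branch $\Phi_0$ on $\{z_n\geq-1\}\cup\{\infty\}$ with $\Phi_0(0)=x$ and $\Phi_0(\infty)=x_\infty$.

Write $z=e^s\theta$ with $\theta\in\mathbb S^{n-1}$, and use the cylindrical metric. Let $G$ be the set of $(s,\theta)$, $\theta\neq-e_n$, such that $\Phi_0$ continues along the meridian from $e^se_n$ to $e^s\theta$. The set $G$ is open, and the continuation $\Phi:G\to N$ is a branch of $D^{-1}$, hence injective and conformal. Let $C_s$ be the largest open cap centered at $e_n$ with $\{s\}\times C_s\subset G$. It contains the upper hemisphere $H$. For $F=\psi\circ\Phi$, conformal invariance gives
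\[
\int_\R e(s)\,ds\leq E,\qquad e(s):=\int_{\{\theta:(s,\theta)\in G\}}|\nabla F|^n\,d\theta .
\]

The function $h(s)=\fint_HF(s,\cdot)$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$, and $\int|h'|^n\leq CE$. If $\e_n$ is small, H\"older's inequality shows that $\{\frac13\leq h\leq\frac23\}$ has measure at least $1$. Choose $s$ in this set with $e(s)\leq2E$, avoiding the null set of slices on which Fubini's theorem gives no information.

The cap $C_s$ is a union of hemispheres, each meeting $H$. Since $n>n-1$, Morrey's inequality on these hemispheres gives $\mathrm{osc}_{C_s}F\leq CE^{1/n}\leq\frac16$. Thus $\frac16\leq F\leq\frac56$ on $C_s$. In particular the image of $C_s$ lies in $B(x,R)$, so $\Phi$ extends to the closure of $C_s$. By maximality $C_s$ is the punctured sphere, and we obtain a round sphere $\Sigma$.

The arc $\Phi_0([0,\infty]e_n)$ from $x$ to $x_\infty$ meets $\Sigma$ exactly once, and transversally. As $N$ is simply connected, $\Sigma$ separates $x$ from $x_\infty$. In the last case of the lemma, $e(s)$ is the integral of the $n$-th power of the length distortion of $\Phi$ over $\mathbb S^{n-1}$. Morrey's inequality, applied to distance functions, then bounds $\mathrm{diam}\,\Sigma$.
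\end{proof}

Taking $R=1$ and $\psi=\min\{1,d(x,\cdot)\}$ gives the following.

\begin{prop}\label{prop:neck}
Let $N$ be complete, non-compact, simply connected and LCF. If $\Vol B(x,1)=\e\leq\e_n$, then a round sphere of diameter at most $C_n\e^{1/n}$ separates two points at distance at least $\frac16$ from it.
\end{prop}

\subsection{Charts from non-collapsing}

\begin{prop}\label{prop:chart}
Under {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:local}, there are $\Lambda$ and $r_0\leq1$, depending only on $n,v$, such that each $x\in B(p,3/4)$ is the center of a $\Lambda$-chart of size $r_0$ with image in $B(x,1/100)$.
\end{prop}

\begin{proof}
It suffices to work in $N=\tilde M$ and project. By Bishop-Gromov, balls of radius $r\leq1/16$ centered in $B(p,7/8)$ have volume between $cr^n$ and $Cr^n$. The $L^1$ Poincar\'e inequality and the mean value inequality for subsolutions hold on the small balls used below, see \cite{SC}. Fix $R=R(n,v)\leq1/100$ so small that, by (ii), $N\neq\bar B(y,R)$ for all $y\in B(p,4/5)$. For such $y$, and for $L\geq2$ and $Lr\leq R$, the function $\psi=\min\{1,\log^+(d(y,\cdot)/r)/\log L\}$ satisfies
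\begin{equation}\label{eqn:log}
\int|\nabla\psi|^n\leq C(\log L)^{1-n}.
\end{equation}

\textit{Step 1. There is $K$ such that for $r\leq R/K$ there is a round ball $V$ with $B(y,r)\subset V\subset B(y,Kr)$. In the normalization of Lemma~\ref{lma:sphere} at $y$, the ball $D(V)$ is centered at $0$.}

For a large fixed $L$, Lemma~\ref{lma:sphere} gives a round sphere $\Sigma\subset B(y,r')\setminus B(y,r)$, where $r'=Lr$. Let $W$ be the component of $N\setminus\Sigma$ containing $y$. Suppose $W\not\subset B(y,kr')$, where $k\geq4$ and $2kr'\leq R$. The other component contains $y_\infty$, so both components contain a point at distance $kr'$ from $y$. The Lipschitz function
\[
F=1_W\min\{1,(d(y,\cdot)/r'-1)_+\}
\]
equals $1$ and $0$ respectively on the balls of radius $kr'/2$ about these points, and $\int|\nabla F|\leq C(r')^{n-1}$. The Poincar\'e inequality on $B(y,2kr')$ gives $k^{n-1}\leq C$. So for a large fixed $k$ we have $W\subset B(y,kr')$. Put $K=2kL$ and $V=\bar W$.

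Attach to $V$ along $\Sigma$ the ball of $\mathbb S^n$ which lies on the opposite side of $D(\Sigma)$. Then $D$ extends to a local homeomorphism from a closed connected manifold to $\mathbb S^n$. This is a covering, hence a homeomorphism, so $V$ is round. Since $D(V)$ contains $0$, it is centered there.

\textit{Step 2. There is $L_0$ such that if $V,V'$ are round balls which $D$ maps into $\R^n$, with $V\subset B(y,r)$, $B(y,L_0r)\subset V'$ and $L_0r\leq R$, then $5D(V)\subset D(V')$.}

Scale so that $D(V)=\bar\B_1$. If the claim fails, $D(V')$ lies in a half-space whose boundary is within distance $5$ of the origin. The function $\psi$ with $L=L_0$, transplanted to $\R^n$ and extended by $1$, vanishes on $\B_1$ and equals $1$ outside that half-space. Integration along parallel segments gives $\int|\nabla\psi|^n\geq c_n$. This contradicts \eqref{eqn:log} for large $L_0$.

\textit{Step 3. Conclusion.} Normalize $D$ at $x$. By Step 1, $D$ embeds $B(x,R/K)$ in $\R^n$. Let $r_1=r_1(n,v)$ be so small that all balls below lie in $B(x,R/K)$. Scale $D$ so that the round ball given by Step 1 for $(x,r_1)$ is mapped to $\bar\B_1$. By Steps 1 and 2, $\phi=D^{-1}$ is defined on $\B_5$, with image in $B(x,Cr_1)$.

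Let $B\subset\B_1$ have radius $\rho$. Let $\sigma\leq Cr_1$ be the distance from $\phi(\bar B)$ to $\phi(\p(2B))$, attained at $y\in\phi(\bar B)$. Step 1 gives round balls with
\[
B(y,2\sigma)\subset V\subset B(y,2K\sigma),\qquad B(y,2KL_0\sigma)\subset V'\subset B(y,C\sigma).
\]
The ball $D(V)$ meets both $\bar B$ and $\p(2B)$, so its radius is at least $\rho/2$. Hence $B\subset5D(V)\subset D(V')$, and
\[
\int_Be^{nw}dz\leq\Vol B(y,C\sigma)\leq C\sigma^n.
\]
Since $e^{-2w}g$ is flat, $F=e^{-(n-2)w/2}$ satisfies $\Delta_gF=\frac{n-2}{4(n-1)}\cR F\geq-CF$. For $y'\in\phi(B)$ we have $B(y',\sigma)\subset\phi(2B)$. The mean value inequality gives
\[
e^{-nw(y')}\leq C\sigma^{-n}\int_{B(y',\sigma)}e^{-nw}\,d\mathrm{vol}_g\leq C\sigma^{-n}\rho^n.
\]
Thus $\sigma\leq C\omega(B)$, which proves \eqref{eqn:A1}. Finally, \eqref{eqn:A1} gives $\Lambda\omega(\B_1)^n\geq\Vol B(x,r_1)\geq c$. Shrinking the chart completes the proof.
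\end{proof}

\subsection{Charts from non-negative Ricci curvature}
We use two results of non-linear potential theory. If $e^{2w}\delta$ is complete on $\R^n$ with $\Ric\geq0$, then by Ma-Qing \cite[Theorem 1.3]{MQ},
\[
\nu:=-\mathrm{div}(|\nabla w|^{n-2}\nabla w)
\]
is a non-negative measure of finite mass, and $w\geq-\log|z|-C$ for $|z|\geq1$. If $F\geq0$ is $n$-superharmonic on $\B_{3r}(z)$ with associated measure $\nu$, then by Kilpel\"ainen-Mal\'y \cite[Theorem 1.6]{KM},
\begin{equation}\label{eqn:wolff}
F(z)\leq C_n\inf_{\B_r(z)}F+C_n\int_0^{2r}\nu(\B_s(z))^{\frac1{n-1}}\frac{ds}s.
\end{equation}

\begin{prop}\label{prop:chart2}
Let $e^{2w}\delta$ be complete on $\R^n$ with $\Ric\geq0$. Then $\mu(\rho)=\rho\min_{|z|=\rho}e^w$ is non-decreasing. There is $\Lambda(n)$ such that, for all large $|z|$, the ball $\B_{|z|/10}(z)$ is a $\Lambda$-chart of size between $\mu(|z|)/11$ and $2\mu(|z|)$. Moreover, all points are centers of $\Lambda$-charts of one fixed size.
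\end{prop}

\begin{proof}
The minimum of $w$ on a closed ball is attained on its boundary. By comparison with the $n$-harmonic functions $b\log|z|+b'$, the function $\log\mu$ is concave in $\log\rho$. It is bounded below at infinity, hence non-decreasing. The same holds about any center, so for all balls $B$ and all $\lambda\geq1$,
\begin{equation}\label{eqn:double}
\inf_Bw\leq\inf_{\lambda B}w+\log\lambda .
\end{equation}

Let $B\subset\B_{|z|/10}(z)$, and scale so that $B$ has radius $1$. Then $\e:=\nu(7B)^{1/(n-1)}$ is uniformly small when $|z|$ is large. Let $\mathcal M$ be the maximal function of the probability measure $\e^{1-n}\nu|_{7B}$, with $\mathcal M=0$ if $\e=0$. Apply \eqref{eqn:wolff} with $r=2$ to $F=w-\inf_{7B}w$. Using \eqref{eqn:double}, on $B$ we get
\[
F\leq C+C\e\int_0^4\min\{1,\mathcal Ms^n\}^{\frac1{n-1}}\frac{ds}s\leq C+C\e\log^+\mathcal M.
\]
So $e^{nF}\leq C(1+\mathcal M^{1/2})$. The weak type $(1,1)$ inequality now gives \eqref{eqn:A1}. This is a Brezis-Merle type estimate, as in \cite{MQ}.

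For $B=\B_{|z|/10}(z)$ we have $B\subset\B_{11|z|/10}$ and $\B_{|z|}\subset20B$. With \eqref{eqn:double}, this gives the bounds on the size. On a compact set, use balls of a fixed radius on which $w$ oscillates by at most $1$.
\end{proof}

\section{A-priori local estimates}

In this section $g(t)$ is any Yamabe flow, and all estimates refer to times at which it exists. Charts are charts of $g_0$, and $\phi^*g(t)=e^{2w(t)}\delta$. The function $u=e^{(n-2)w/2}$ satisfies
\begin{equation}\label{eqn:fde}
u^{\frac4{n-2}}\p_tu=(n-1)\Delta_\delta u.
\end{equation}
Thus, up to a constant rescaling of time, $U=u^{1/m}$ solves $\p_tU=\Delta U^m$ with $m=\frac{n-2}{n+2}$. We use the local smoothing effect of Bonforte-V\'azquez \cite[Theorem 2.1]{BV}. For $s>n(1-m)/2$ and $\vartheta=(2s-n(1-m))^{-1}$, non-negative solutions on $\B_{1/2}$ satisfy
\begin{equation}\label{eqn:BV}
\sup_{\B_{1/4}}U(t)\leq Ct^{-n\vartheta}\Big(\int_{\B_{1/2}}U(0)^s\Big)^{2\vartheta}+Ct^{\frac1{1-m}},\qquad C=C(n,s).
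\end{equation}
Here $U^{n(1-m)/2}=e^{nw}$. So Lemma~\ref{lma:gehring} supplies exactly the integrability required.

\subsection{Curvature estimate}

\begin{lma}\label{lma:twosided}
There is $\tau(n)>0$ such that, in any $\Lambda$-chart of size $r$,
\[
e^{w(t)}\geq r/2\quad\text{on }\B_{1/2}\times[0,\tau r^2].
\]
At $z=0$ and $t=\tau r^2$, we have $e^w\leq Cr$ and
\begin{equation}\label{eqn:est}
|\nabla w|_{g(t)}\leq Ct^{-1/2},\qquad|\nabla^k\Rm|\leq C_kt^{-1-k/2},
\end{equation}
with constants depending only on $n,\Lambda,k$.
\end{lma}

\begin{proof}
Scale so that $r=1$. Choose a smooth $\eta$ with $0<\eta\leq1$ in $\B_1$, $\eta=1$ on $\B_{1/2}$, and $\eta=(1-|z|^2)^2$ near $\p\B_1$. Near the boundary $\Delta\eta>0$, so $\Delta\eta>-C_n\eta^{1/m}$ in $\B_1$. For large $A(n)$, the function $(\frac12-At)^{\frac{n-2}4}\eta$ is therefore a strict subsolution of \eqref{eqn:fde}. It lies strictly below $u$ on the parabolic boundary, hence everywhere. This gives the lower bound with $\tau=1/(4A)$.

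By \eqref{eqn:BV} and Lemma~\ref{lma:gehring}, $u\leq C$ on $\B_{1/4}\times[\tau/2,\tau]$. On this set \eqref{eqn:fde} is uniformly parabolic. Interior H\"older and Schauder estimates \cite{LSU} then bound all derivatives of $w$ at $(0,\tau)$.
\end{proof}

\begin{prop}\label{prop:curv}
In a $\Lambda$-chart of size $r$, the estimates \eqref{eqn:est} hold on $\B_{1/2}\times(0,\tau r^2/4]$.
\end{prop}

\begin{proof}
For $z\in\B_{1/2}$, the chart $\B_{1/2}(z)$ has size at least $r/2$. Shrink it to size $\sqrt{t/\tau}$, which changes $w$ only by a constant, and apply Lemma~\ref{lma:twosided}.
\end{proof}

\subsection{Persistence of the Ricci lower bound}

\begin{prop}\label{prop:ric}
Suppose $x$ is the center of a $\Lambda$-chart of size $r$, on whose image $\Ric(g_0)\geq-(n-1)r^{-2}$. Then $\Ric(x,t)\geq-C(n,\Lambda)r^{-2}$ for $t\leq\tau r^2/4$.
\end{prop}

\begin{proof}
Scale so that $r=1$, and let $\sigma=\frac14-|z|^2$ on $\B_{1/2}$. We have
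\begin{equation}\label{eqn:lap}
\Delta_{g}\sigma=e^{-2w}\Delta_\delta\sigma+(n-2)\langle\nabla w,\nabla\sigma\rangle_g .
\end{equation}
So Lemma~\ref{lma:twosided} and Proposition~\ref{prop:curv} give $|\nabla\sigma|\leq C$ and $|\Delta\sigma|\leq Ct^{-1/2}$. Put
\[
s=\sqrt t/\sigma,\qquad\varphi=e^f=n\sigma^{-2}e^{Ls}.
\]
We claim that $S=\Ric+\varphi e^{2t\cR}g>0$ for a large $L(n,\Lambda)$. Evaluating at $z=0$ then proves the proposition.

The tensor $S$ is positive at $t=0$. It is also positive near $\p\B_{1/2}$, because the flow is smooth on the closed ball and $|t\cR|\leq C$. If the claim fails, Lemma~\ref{lma:touch} applies at a first null point. There
\[
t\p_tf=Ls/2,\qquad t\varphi=ns^2e^{Ls},\qquad t(|\Delta f|+|\nabla f|^2)\leq C(1+Ls)^2(s+s^2).
\]
Hence $s^2e^{Ls}\leq C$, and in particular $s\leq C$. In terms of $y=Ls$, the two conclusions of the lemma give
\[
y^2e^y\leq CL^2,\qquad L\leq C\big(L^{-1}ye^y+(1+y)^2\big),
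\]
with $C$ independent of $L$. For large $L$, the first inequality gives $y\leq3\log L$. Also $L^{-1}ye^y\leq\log L$ if $y\leq\log L$, and $L^{-1}ye^y\leq CL/\log L$ otherwise. So the second inequality fails for large $L$.
\end{proof}

\subsection{Distance distortion}

\begin{prop}\label{prop:geod}
Let $r_0\leq1$ and $0<t\leq\tau(r_0/16)^2$, and let $\gamma:[0,\ell]\to M$ be a unit speed minimizing geodesic of $g(t)$. Suppose that each point of $\gamma$ is the center of a $\Lambda$-chart of size $r_0$, on whose image $\Ric\geq-K$ during $[0,t]$. Then
\[
\int_\gamma\cR\leq C(t^{-1/2}+\ell),\qquad C=C(n,\Lambda,r_0,K).
\]
\end{prop}

\begin{proof}
Let $I$ be an interval of length $r\in[\sqrt{t/\tau},r_0/16]$ with $3I\subset[0,\ell]$. We claim that
\begin{equation}\label{eqn:claim}
\int_I|\cR|\leq C/r.
\end{equation}
Shrink the chart at the midpoint of $I$ to size $16r$, and scale so that $r=1$. The lower Ricci bound only improves. By Lemma~\ref{lma:twosided}, $e^{w(t)}\geq8$ on $\B_{1/2}$. Hence $\gamma|_{3I}$ lifts to $\B_{1/4}$, and $\psi:=e^{w(t)/2}\geq1$ along it.

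Since $e^{-2w}g$ is flat, the Schouten tensor of $g=g(t)$ is
\[
\frac1{n-2}\Big(\Ric-\frac{\cR}{2(n-1)}g\Big)=-\nabla^2w-dw\otimes dw+\frac12|\nabla w|^2g.
\]
Evaluate this on $\gamma'$, and use $|\nabla w|^2\geq(w')^2$ and $2\psi''/\psi=w''+\frac12(w')^2$. As $\cR$ is bounded below, we find
\begin{equation}\label{eqn:ode}
\psi''\geq(c_n|\cR|-Q)\psi,\qquad Q:=\frac{\Ric(\gamma',\gamma')}{2(n-2)}+C\geq0.
\end{equation}
The second variation formula on $3I$ gives $\int_{2I}Q\leq C$.

We next bound $\psi$ from above. Let $J\subset2I$ have length $\theta$, and let $z,z'$ be the lifts of its endpoints. On the chart we have $g(t)\leq Cg_0$. Since $\gamma$ is minimizing, Lemma~\ref{lma:gehring} gives
\[
\theta\leq C|z-z'|^\alpha\leq C\Big(\int_J\psi^{-2}\Big)^\alpha.
\]
So $J$ contains a point where $\psi\leq C(\theta)$. Fix $\theta\leq\frac14$ with $\theta\int_{2I}Q\leq1$. Every point of $\frac32I$ lies in an interval $[b,b']\subset2I$ of length at most $2\theta$, with $\psi\leq C(\theta)$ at both ends. From $\psi''\geq-Q\psi$ we get
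\[
\max_{[b,b']}\psi\leq C(\theta)+\frac{b'-b}4\Big(\int_{2I}Q\Big)\max_{[b,b']}\psi\leq C(\theta)+\frac12\max_{[b,b']}\psi .
\]
Thus $1\leq\psi\leq C$ on $\frac32I$. Testing \eqref{eqn:ode} against a cutoff function which is supported in $\frac32I$ and equals $1$ on $I$ proves \eqref{eqn:claim}.

Within distance $2\sqrt{t/\tau}$ of the endpoints, use $|\cR|\leq C/t$. Cover the rest of $[0,\ell]$, with bounded overlap, by intervals whose length is the smaller of $r_0/16$ and half the distance from their midpoint to $\{0,\ell\}$. Summing \eqref{eqn:claim} gives a geometric series bounded by $Ct^{-1/2}$, plus at most $C\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $\Lambda,r_0$ from Proposition~\ref{prop:chart}, and $T\leq\tau(r_0/16)^2$. Propositions~\ref{prop:curv} and~\ref{prop:ric} give (a) and (b). By (b), $g(t)\leq e^{Ct}g_0$ on $B_{g_0}(p,3/4)$, which gives the upper bound in (c).

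Suppose $\ell(t)$ is the distance between two closed sets, and is realized by minimizing geodesics in $\bar B_{g_0}(p,1/2)$. Then Proposition~\ref{prop:geod} gives, for almost every $t$,
\begin{equation}\label{eqn:ell}
\ell'(t)=-\frac12\int_\gamma\cR\geq-C(t^{-1/2}+\ell),\quad\text{so}\quad\ell(t)\geq e^{-Ct}\ell(0)-C\sqrt t.
\end{equation}
Let $x,y\in B_{g_0}(p,1/10)$. First apply \eqref{eqn:ell} to $x$ and $\p B_{g_0}(p,1/2)$, if the latter is non-empty. After decreasing $T$, their distance stays above $3/10$, while $d_t(x,y)<3/10$. So minimizing geodesics from $x$ to $y$ exist and stay in $B_{g_0}(p,1/2)$. Applying \eqref{eqn:ell} to $x$ and $y$ proves (c).
\end{proof}

\section{Existence of complete Yamabe flow}

\subsection{Short-time existence and uniqueness}

\begin{prop}\label{prop:exist}
Suppose $(M,g_0)$ is complete, $\Ric(g_0)\geq-(n-1)$, and every point is the center of a $\Lambda$-chart of size $r_0\leq1$. Then the conclusions of Theorem~\ref{thm:global} hold with $T=\tau(r_0/16)^2$ and with constants depending on $n,\Lambda,r_0$.
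\end{prop}

\begin{proof}
For $g(t)=u^{\frac4{n-2}}g_0$, the flow is
\[
u^{\frac4{n-2}}\p_tu=(n-1)\Delta_{g_0}u-\tfrac{n-2}4\cR_{g_0}u.
\]
Suppose $M$ is non-compact. As in \cite{CZ,LMa}, solve this equation on a smooth exhaustion $\Omega_j$, with $u=1$ on the parabolic boundary. The function $(1+n(n-1)t)^{\frac{n-2}4}$ is a supersolution. For a large constant $b_j$, the solution of $\Delta_{g_0}F=b_jF$ with $F=1$ on $\p\Omega_j$ is a positive subsolution with $F\leq1$. So the solutions exist for all time \cite{LSU}. Lemma~\ref{lma:twosided} bounds them below on compact subsets of $M\times[0,T]$, uniformly for large $j$. A subsequence therefore converges smoothly to a flow $g(t)$ on $M\times[0,T]$. If $M$ is closed, the same two bounds extend the short-time solution to $[0,T]$.

By Lemma~\ref{lma:twosided}, closed $g(t)$-balls of radius $r_0/8$ are compact, so $g(t)$ is complete. Propositions~\ref{prop:curv} and~\ref{prop:ric} give (a) and (b). Proposition~\ref{prop:geod} gives \eqref{eqn:dist}, as in \eqref{eqn:ell}.

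For uniqueness we use the $L^1$ method of Herrero-Pierre \cite{HP}. Let $\bar g=g(T)$, which is complete with bounded curvature. Write two flows from $g_0$ as $u_i^{\frac4{n-2}}\bar g$, and put $U_i=u_i^{1/m}$. Lemma~\ref{lma:twosided}, applied at the centers of charts of size $r_0/16$, gives $u_i\geq c>0$. Hence $|u_1-u_2|\leq C|U_1-U_2|$. Proposition~\ref{prop:ric} shows that both flows are at most $Cg_0$, so
\[
U_i\,d\mathrm{vol}_{\bar g}\leq C(d\mathrm{vol}_{\bar g}+d\mathrm{vol}_{g_0}).
\]
By \cite[Chapter I, Theorem 4.2]{SY}, there is a smooth function $\eta$ which grows at least linearly in $d_{\bar g}$, and whose gradient and Laplacian are bounded. By \eqref{eqn:dist} and volume comparison, $\int U_ie^{-A\eta}d\mathrm{vol}_{\bar g}$ is bounded for large $A$.

Kato's inequality gives $\p_t|U_1-U_2|\leq c_n\Delta_{\bar g}|u_1-u_2|+C|u_1-u_2|$ weakly. Test this against $e^{-A\eta}\chi(\eta/j)$, where $\chi$ is a cutoff function, and let $j\to\infty$. The function $Y(t)=\int|U_1-U_2|e^{-A\eta}d\mathrm{vol}_{\bar g}$ then satisfies $Y(t)\leq C\int_0^tY$. So $Y=0$.
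\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Combine Propositions~\ref{prop:chart} and~\ref{prop:exist}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Run the flow of Proposition~\ref{prop:exist} on each manifold of the sequence, and use charts of size $r=r_0/16$. The ball $B_{g_0}(x,r/2)$ has volume at least $c$, and it is the bijective image of a Borel set $E\subset\B_{1/2}$. Lemma~\ref{lma:gehring} and H\"older's inequality give $|E|\geq c$. By Lemma~\ref{lma:twosided}, this ball also has $g(T)$-volume at least $c$. Together with (a), this bounds the injectivity radius of $g(T)$ from below. By Cheeger-Gromov compactness and (a), a subsequence of the flows converges smoothly for $t\in(0,T]$ to a complete LCF Yamabe flow.

If $d_T(x,y)<r/4$, then $y=\phi(z)$ in the chart at $x$, with $|z|\leq2d_T(x,y)/r$. Lemma~\ref{lma:gehring} gives $d_0\leq Cd_T^\alpha$. By subdivision, this holds whenever $d_T\leq1$. Also $d_T\leq Cd_0$. So the initial distances subconverge on the limit manifold to a distance satisfying the same bounds and \eqref{eqn:dist}. The resulting metric space is $(X,d)$.
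\end{proof}

\subsection{Non-negative Ricci curvature}

\begin{proof}[Proof of Theorem~\ref{thm:nonneg}]
If $g_0$ is flat or locally a round cylinder, the flow is explicit, and it is unique by Theorem~\ref{thm:global}. By \cite{CH}, we may therefore assume $g_0=e^{2w}\delta$ on $\R^n$. By Proposition~\ref{prop:chart2}, the limit $a\in(0,\infty]$ exists, and Proposition~\ref{prop:exist} applies on some interval $[0,T]$. Put $\kappa=(n-1)(n-2)$ and $T_{\max}=a^2/\kappa$.

\textit{Existence.} A direct computation shows that the Barenblatt metrics
\[
g_b(t)=\frac{b^2-\kappa t}{|z|^2+\beta(1-\kappa t/b^2)^{-\frac{n+2}{n-2}}}\,\delta,\qquad 0\leq t<b^2/\kappa,
\]
are complete Yamabe flows, decreasing in $t$. If $b<a$ and $\beta$ is large, then $g_b(0)\leq g_0$. So the Dirichlet approximations above lie between $g_b(t)$ and $g_0$. They subconverge to a complete flow $g(t)=e^{2w(t)}\delta$ on $[0,T_{\max})$.

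\textit{Bounded curvature.} Fix $t_1<T_{\max}$. We claim that on $\R^n\times(0,t_1]$, with constants depending on $g_0$ and $t_1$,
\begin{equation}\label{eqn:all}
e^{w}\geq c(1+|z|)^{-1},\qquad\Ric\geq-C,\qquad\text{and \eqref{eqn:est} holds}.
\end{equation}
The first bound follows from $g\geq g_b$. The others are known for $t\leq T$ by Section 4, and are clear on compact sets. For large $|z|$, take the chart of Proposition~\ref{prop:chart2}. If its size exceeds $\sqrt{t_1/\tau}$, shrink it to that size. In the resulting chart, the conformal factor is bounded below on $\B_{1/2}\times[0,t_1]$. This follows from Lemma~\ref{lma:twosided} if we have shrunk the chart, and from $g\geq g_b$ if not. By \eqref{eqn:BV}, it is bounded above on $\B_{1/4}\times[T/2,t_1]$. Interior regularity now proves \eqref{eqn:all}.

\textit{Non-negative Ricci curvature.} Let $\varphi=e^f=\e(1+|z|^2)e^{L\sqrt t}$. By \eqref{eqn:all} and \eqref{eqn:lap}, $|\nabla f|\leq C$ and $|\Delta f|\leq Ct^{-1/2}$. The tensor $\Ric+\varphi e^{2t\cR}g$ is positive at $t=0$ and outside a compact set. At a first null point we would have $\varphi\leq C$, because $\Ric\geq-C$. Lemma~\ref{lma:touch} would then give $Lt^{-1/2}\leq Ct^{-1/2}$. This is false for a large $L$ independent of $\e$. Letting $\e\to0$ proves $\Ric\geq0$.

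Propositions~\ref{prop:chart2} and~\ref{prop:exist} now apply starting from any time in $[0,T_{\max})$. This gives uniqueness on the whole interval.

\textit{Maximality.} Suppose $a<\infty$, and let $a(t)\leq a$ be the corresponding limit for $g(t)$. The charts of Proposition~\ref{prop:chart2} have size at most $2a$. So \eqref{eqn:BV} and $g\geq g_b$ show that $|z|e^{w(t)}$ is bounded above and below for large $|z|$, locally uniformly in $t\in(0,T_{\max})$. Hence the pull-backs of $g(t)$ by dilations $z\mapsto\lambda z$ subconverge, as $\lambda\to\infty$, to a Yamabe flow on $\R^n\setminus\{0\}$.

Each time slice of this flow is complete and LCF, has $\Ric\geq0$, and has two ends. By the splitting theorem it is a round cylinder. By Liouville's theorem it equals $a(t)^2|z|^{-2}\delta$. The flow equation then gives $(a(t)^2)'=-\kappa$, so $a(t)\to0$ as $t\to T_{\max}$. A complete flow on $[0,T_{\max}]$ would agree with $g(t)$ before $T_{\max}$. Its final metric would have $\Ric\geq0$ and $a(T_{\max})=0$, contradicting Proposition~\ref{prop:chart2}. This proves (1).

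For (2), apply Theorem~\ref{thm:global} to $\lambda^{-2}g_0$ and let $\lambda\to\infty$. By uniqueness, the resulting flows fit together to a complete immortal flow, and the estimates follow by scaling.
\end{proof}

\end{document}
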